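\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\O}{\mathrm{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\pos}{\mathcal{C}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
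\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[The cone conjecture for surfaces over imperfect fields]{Regular K3 surfaces and the cone conjecture for surfaces over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bright, Logan and van Luijk showed that the automorphisms and reflections of a smooth K3 surface, over a field of characteristic other than $2$, generate a subgroup of finite index in the orthogonal group of the Picard lattice. We prove this for every regular projective surface with numerically trivial canonical class over every field. More generally, we prove the cone conjecture for klt Calabi--Yau surface pairs over every field. The surfaces may be geometrically non-normal or non-reduced. The main tool is a descent theorem for automorphisms along purely inseparable maps.
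\end{abstract}

\maketitle

\section{Introduction}

The nef cone of a K3 surface can be round, or have infinitely many faces, but up to automorphisms it is rational polyhedral. This was proved by Sterk~\cite{sterk} over $\C$ and by Lieblich and Maulik~\cite{lm} over algebraically closed fields of odd characteristic. Bright, Logan and van Luijk~\cite{blvl} extended it to all fields of characteristic other than $2$. Their method is Galois descent, which suffices because the Picard and automorphism schemes of a smooth K3 surface are \'etale.

Over an imperfect field, smoothness is a real restriction. The generic fibre of a fibration of a smooth variety in characteristic $p$ is regular, but over the algebraic closure it may acquire irrational singularities, or cease to be normal or reduced. In characteristic zero, the generic fibre is the starting point for the relative cone conjecture~\cite{lz,ms}, so one would like finiteness theorems that apply to such surfaces. In this article we prove them, with no hypothesis on the field or on the geometric singularities.

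We first fix notation. A \emph{surface} over a field $k$ is an integral normal projective $k$-scheme $X$ of dimension $2$. Curves on $X$ are integral, and a curve is \emph{negative} if its self-intersection is. We write $\Aut X$ for the group of $k$-automorphisms, $\Num X$ for $\Pic X$ modulo numerical equivalence, and $N^1(X)=\Num X\otimes\R$. The positive, ample and nef cones in $N^1(X)$ are $\pos_X$, $\Amp(X)$ and $\Nef(X)$. As in~\cite{blvl}, $\Nef^e(X)$ is the convex hull of $\Nef(X)\cap\Num X$. A fundamental domain for a group of automorphisms means one for its image in $\O(\Num X)$. If $X$ is regular and $K_X\equiv0$, let $R_X$ be the group of isometries of $N^1(X)$ generated by the reflections in negative curves.

A \emph{regular K3 surface} is a regular surface with $\H^0(X,\OO_X)=k$, $\H^1(X,\OO_X)=0$ and $\omega_X\cong\OO_X$. If it is smooth, then $R_X$ is the Galois-invariant part of the geometric Weyl group~\cite[Propositions~3.6 and~3.7]{blvl}. The result that we extend is the following.

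\begin{theorem}[{\cite[Propositions~3.7 and~3.10, Corollary~3.15]{blvl}}]\label{thm:old}
Let $X$ be a smooth K3 surface over a field of characteristic other than $2$. Then $\Nef(X)\cap\pos_X$ is a fundamental domain for $R_X$ on $\pos_X$; the map $\Aut X\ltimes R_X\to\O(\Pic X)$ has finite kernel and image of finite index; and $\Aut X$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{theorem}

The last assertion is a case of the cone conjecture of Morrison, Kawamata and Totaro. By a \emph{Calabi--Yau pair} we mean a klt pair $(X,\Delta)$, with $X$ a surface and $\Delta$ an effective $\Q$-divisor, such that $K_X+\Delta\equiv0$. The klt condition refers to $X$ itself, not to $X_{\kbar}$. Totaro~\cite{totaro} proved the conjecture for these pairs over $\C$; for other fields of characteristic zero see Xu~\cite{xu} and Moraga--Stark~\cite{ms}. In positive characteristic it is known for smooth K3 surfaces other than the supersingular ones in characteristic $2$~\cite[Theorem~3.1.4]{takamatsu}. Over perfect fields it is also known for abelian surfaces~\cite{ps,gachet} and Enriques surfaces~\cite{wang,bms}. Gachet's general descent theorem~\cite{gachet} likewise assumes a perfect field. We prove the following two theorems.

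\begin{theorem}\label{thm:regular}
Let $X$ be a regular surface with $K_X\equiv0$ over any field; for example, a regular K3 surface.
\begin{enumerate}
\item The group $R_X$ preserves $\Num X$, and $\Nef(X)\cap\pos_X$ is a fundamental domain for its action on $\pos_X$.
\item The map $\Aut X\ltimes R_X\to\O(\Num X)$ has image of finite index. Its kernel is finite if $X$ is a smooth K3 surface.
\item The group $\Aut X$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pairs}
Let $(X,\Delta)$ be a Calabi--Yau pair over any field. Then $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{theorem}

There are two obstacles to deducing these statements from their counterparts over algebraically closed or perfect fields. First, the normalization of $(X_{\kbar})_{\mathrm{red}}$ need not be klt, so the cone conjecture says nothing about it. We deal with this in Section~\ref{sec:closed}, by studying rational surfaces with an arbitrary anticanonical curve. Second, automorphisms of $X_{\kbar}$ need not be defined over a separable extension of $k$. In Section~\ref{sec:insep} we show that, in the situations we need, a subgroup of finite index does descend.

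The theorems are proved in Section~\ref{sec:ft}. The division into cases there, with its use of Mordell--Weil groups and index-one covers, follows Totaro~\cite{totaro}. Section~\ref{sec:eg} gives examples showing that both obstacles occur, and that the kernel in Theorem~\ref{thm:regular}(2) can be infinite for a regular K3 surface.

\section{Lemmas on cones}\label{sec:cones}

In this section all surfaces are $\Q$-factorial. We will often use that an ample class has finite stabilizer in $\O(\Num X)$, by the Hodge index theorem.

\begin{defn}
A subgroup $\Gamma\subset\Aut X$ is \emph{large} if there is a rational polyhedral cone $\Pi\subset\Nef(X)$ with $\Amp(X)\subset\Gamma\Pi$.
\end{defn}

A finite union of such cones will do in place of $\Pi$, since we may take the convex hull. In particular, a subgroup of finite index in a large group is large.

\begin{theorem}[{Looijenga~\cite[3.8, 4.1, 4.14, 4.15]{looijenga}}]\label{thm:loo}
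Let $\Gamma$ be large, with $\Pi$ as above. Then $\Gamma\Pi=\Nef^e(X)$, and $\Gamma$ has a rational polyhedral fundamental domain on this cone. The image of $\Gamma$ in $\O(\Num X)$ is finitely presented. The set of cones $\{\gamma\Pi\cap\Pi:\gamma\in\Gamma\}$ is finite.
\end{theorem}

Thus Theorem~\ref{thm:pairs} amounts to saying that $\Aut(X,\Delta)$ is large. We need one criterion for polyhedrality and two ways of passing largeness from one surface to another. For earlier versions of the latter, see~\cite[Lemma~3.4]{totaro} and~\cite{gachet}.

\begin{lemma}\label{lem:dickson}
Let $x_1,\dots,x_r,e_1,\dots,e_s\in N^1(X)$ be rational classes, and let $S$ be a set of linear forms that are integral on $\Num X$. Suppose that, for $\ell\in S$, the numbers $\ell(x_j)$ are bounded below and the numbers $\ell(e_i)$ are bounded. Then
\[
\Big\{x\in\sum\R_{\ge0}\,x_j+\sum\R\, e_i \;:\; \ell(x)\ge0\text{ for all }\ell\in S\Big\}
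\]
is a rational polyhedral cone.
\end{lemma}
\begin{proof}
Divide $S$ into finitely many parts on which $(\ell(e_i))_i$ is constant. By Dickson's lemma, the vectors $(\ell(x_j))_j$ in each part have finitely many minimal elements for the product order. The corresponding inequalities imply the others.
\end{proof}

\begin{lemma}\label{lem:face}
Let $\pi\colon Z\to Y$ be a birational morphism of surfaces, let $\mathcal E$ be the set of curves it contracts, and let $\Gamma\subset\Aut Z$ be large. Then the stabilizer of $\mathcal E$ in $\Gamma$ is a large subgroup of $\Aut Y$.
\end{lemma}
\begin{proof}
The stabilizer acts on $Y$ because $Y$ is normal. For $y\in\Amp(Y)$, the class $\pi^*y$ lies in $\Nef^e(Z)$ and is orthogonal to exactly the curves in $\mathcal E$. Some $\gamma\in\Gamma$ moves it into the relative interior of a face $\Phi$ of $\Pi$. Since $\Phi$ consists of nef classes, all points of its relative interior are orthogonal to the same curves. So $\Phi$ determines $\gamma\mathcal E$. For each face $\Phi$ that arises, fix one such element $\gamma_\Phi$. Then $\gamma_\Phi^{-1}\gamma$ stabilizes $\mathcal E$ and moves $\pi^*y$ into one of the finitely many cones $\gamma_\Phi^{-1}\Phi\subset\Nef(Z)\cap\mathcal E^\perp=\pi^*\Nef(Y)$.
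\end{proof}

\begin{lemma}\label{lem:galois}
Let $\Lambda\subset\Aut X_1$ be a large subgroup containing a finite group $G$. Suppose that the kernel $\Lambda_0$ of the action of $\Lambda$ on $N^1(X_1)$ has a finitely generated abelian subgroup of finite index. Then the automorphism group of $X=X_1/G$ is large.
\end{lemma}
\begin{proof}
Let $\Pi$ be a cone for $\Lambda$. If $\delta\in\Lambda$ fixes an ample class in $\Pi$, then the sum of the primitive generators of $\delta^{-1}\Pi\cap\Pi$ is ample, and $\delta$ takes it to the corresponding sum for $\Pi\cap\delta\Pi$. By Theorem~\ref{thm:loo}, there are only finitely many such $\delta$ modulo $\Lambda_0$.

Identify $N^1(X)$ with $N^1(X_1)^G$. Given $x\in\Amp(X)$, choose $\gamma\in\Lambda$ with $\gamma^{-1}x\in\Pi$, and define $c_\gamma\colon G\to\Lambda$ by $g\mapsto\gamma^{-1}g\gamma$. The image of $c_\gamma$ fixes $\gamma^{-1}x$, so there are finitely many possibilities for $c_\gamma$ modulo $\Lambda_0$. The inverse image of a finite subgroup of $\Lambda/\Lambda_0$ is finitely generated and virtually abelian, and therefore has finitely many conjugacy classes of finite subgroups. Hence the $c_\gamma$ fall into finitely many classes under conjugation by $\Lambda_0$.

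We may multiply $\gamma$ on the right by an element of $\Lambda_0$. So there are $\gamma_1,\dots,\gamma_n$, independent of $x$, such that we can arrange $c_\gamma=c_{\gamma_i}$ for some $i$. Then $\gamma_i\gamma^{-1}$ centralizes $G$, so acts on $X$, and it takes $x$ into $\gamma_i\Pi\cap N^1(X)$.
\end{proof}

\section{Purely inseparable descent}\label{sec:insep}

This section is devoted to the following substitute for Galois descent.

\begin{proposition}\label{prop:descent}
Let $k$ be a finitely generated field of characteristic $p>0$, and let $f\colon Y\to X$ be a finite purely inseparable morphism of surfaces over $k$, with $\H^0(X,\OO_X)=k$. Suppose that $K_Y+C\sim f^*K_X$ for an effective Weil divisor $C$. Let $\Gamma\subset\Aut Y$ be a finitely generated group preserving $\Supp C$, whose action lifts to a resolution $Z\to Y$ that is smooth over $k'=\H^0(Y,\OO_Y)$. Assume one of the following:
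\begin{enumerate}[(a)]
\item $\omega_Z\cong\OO_Z$;
\item $\Gamma$ fixes a point $z\in Z(k')$ and acts trivially on the tangent space at $z$.
\end{enumerate}
Then a subgroup of finite index in $\Gamma$ descends to $X$.
\end{proposition}

The idea is to write $k(X)$ as the image of an operator on $k(Y)$, and to use valuations to show that this operator has a finite orbit. Call a discrete valuation \emph{geometric} if its ring is essentially of finite type over $\F_p$. In case~(a) the valuations come from the $\omega$-minimal components that appear in the construction of N\'eron models~\cite[Section~4.3]{blr}.

\begin{lemma}\label{lem:neron}
Let $Z$ be a smooth surface over a finitely generated field $k'$ of characteristic $p$, with $\omega_Z\cong\OO_Z$ and $Z(k')\ne\emptyset$. Let $\gamma\in\Aut Z$. Then every geometric valuation $v$ of $k'$ extends to a geometric valuation of $k'(Z)$ that is invariant under a positive power of $\gamma$.
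\end{lemma}
\begin{proof}
Let $R$ be the ring of $v$, with uniformizer $t$. By~\cite[3.5, Theorem~2 and Proposition~4]{blr}, there are finitely many smooth $R$-models $\mathcal Z_i$ of $Z$, with non-empty irreducible special fibres, having the following property. If $\mathcal U$ is a smooth $R$-scheme with irreducible special fibre, then every rational map from its generic fibre to $Z$ extends to a map to some $\mathcal Z_i$ that is defined at the generic point of the special fibre. There is at least one $\mathcal Z_i$, since $Z(k')\neq\emptyset$.

Let $w_i$ be the valuation given by the special fibre of $\mathcal Z_i$. Let $\omega$ generate $\H^0(Z,\omega_Z)$, and define $n_i$ by requiring $t^{-n_i}\omega$ to generate $\Omega^2_{\mathcal Z_i/R}$. Write $\gamma^*\omega=c\,\omega$ with $c\in k'^*$. Choose $i$ with $n_i$ minimal, and extend $\gamma$ to $u\colon\mathcal Z_i\dashrightarrow\mathcal Z_j$. Pulling back $t^{-n_j}\omega$ gives
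\[
v(c)+n_i\ge n_j\ge n_i.
\]
So $v(c)\ge0$, and applying this to $\gamma^{-1}$ gives $v(c)=0$. Both inequalities are therefore equalities. This means that $n_j$ is minimal and that $u$ is \'etale at the generic point of the special fibre, so that $\gamma$ takes $w_i$ to $w_j$. Thus $\gamma$ permutes the finitely many $w_i$ with $n_i$ minimal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Put $K=k(X)$ and $L=k(Y)$, and choose $q=p^e$ with $L^q\subset K$. Duality for $f$ gives
\[
\mathcal{H}om_{\OO_X}(f_*\OO_Y,\OO_X)\cong f_*\OO_Y(K_Y-f^*K_X)\cong f_*\OO_Y(-C).
\]
The rational section $1$ of the right-hand side is a non-zero $K$-linear map $\theta\colon L\to K$ that takes $\OO_Y$ into $\OO_X$ away from $C$. Hence $\theta(\OO_Y)\subset\OO_Y(nC_{\mathrm{red}})$ for some $n$. Consider the $k$-vector space
\[
E=\{\psi\colon L\to L \;:\; \psi\text{ is $kL^q$-linear and }\psi(\OO_Y)\subset\OO_Y(nC_{\mathrm{red}})\}.
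\]
It is contained in $\Hom(F^e_*\OO_Y,F^e_*\OO_Y(nC_{\mathrm{red}}))$, where $F$ is the absolute Frobenius. Since $F$ is finite, $E$ has finite dimension. The group $\Gamma$ acts $k$-linearly on $E$ by $\psi\mapsto\gamma\psi\gamma^{-1}$. An element fixing $\theta$ preserves $K=\theta(L)$, and hence the sheaf $\OO_X=\OO_Y\cap K$. So it is enough to show that $\Gamma$ acts on $E$ through a finite group. A finitely generated linear torsion group is finite, by Schur's theorem~\cite[Corollary~4.9]{wehrfritz}, and a unipotent matrix in characteristic $p$ has finite order. It therefore suffices to prove that the eigenvalues of each $\gamma\in\Gamma$ on $E$ are roots of unity.

For a geometric valuation $w$ of $L$ and a non-zero $L^q$-linear map $\psi\colon L\to L$, put
\[
w(\psi)=\inf_{a\in L^*}\big(w(\psi a)-w(a)\big).
\]
This is an integer: by $L^q$-linearity we may restrict to $0\le w(a)<q$, and the valuation ring is a finite module over its ring of $q$th powers. With $w(0)=\infty$, this function satisfies the ultrametric inequality, and $w(c\psi)=w(c)+w(\psi)$ for $c\in L$. If $\gamma$ preserves $w$, then $w(\gamma\psi\gamma^{-1})=w(\psi)$.

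In case~(b), let $w$ be the order of vanishing at $z$. As $\gamma$ acts trivially on the graded ring of $\OO_{Z,z}$, we have $w(\gamma^{\pm1}a-a)>w(a)$ for all $a\in L^*$. The identity
\[
\gamma\psi\gamma^{-1}-\psi=(\gamma-1)\psi\gamma^{-1}+\psi(\gamma^{-1}-1)
\]
gives $w(\gamma\psi\gamma^{-1}-\psi)>w(\psi)$. Since $w$ is trivial on $k$, it takes only finitely many values on $E\setminus\{0\}$. So $\gamma$ is unipotent on $E$.

In case~(a), replace $\gamma$ by a $p$-power so that its eigenvalues are separable over $k$. The hypotheses are preserved by finite separable extension of $k$, under which $L$ remains a field because $X$ is geometrically irreducible. So we may assume that the eigenvalues lie in $k$ and that $Z(k')\ne\emptyset$. Suppose that $\gamma\psi\gamma^{-1}=\lambda\psi$ with $\psi\neq0$ and $\lambda$ transcendental over $\F_p$. A zero of $\lambda$ on a normal projective model of $k'$ gives a geometric valuation $v$ with $v(\lambda)>0$. By Lemma~\ref{lem:neron}, it has an extension $w$ invariant under some $\gamma^N$ with $N>0$. Then
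\[
w(\psi)=w(\gamma^N\psi\gamma^{-N})=Nv(\lambda)+w(\psi),
\]
a contradiction.
\end{proof}

\section{Surfaces over algebraically closed fields}\label{sec:closed}

In this section $Z$ is a smooth surface over an algebraically closed field. We construct the groups to which the two cases of Proposition~\ref{prop:descent} will be applied.

\begin{proposition}\label{prop:trivial}
If $\omega_Z\cong\OO_Z$, then $\Aut Z$ is large.
\end{proposition}
\begin{proof}
By~\cite{bm}, the surface $Z$ is abelian, Enriques, bielliptic, quasi-bielliptic or K3. The first two cases are the main theorems of~\cite{ps} and~\cite{bms}. In the next two, the Picard number is $2$ and the nef cone is spanned by the fibres of two fibrations. For K3 surfaces the result is~\cite[Theorem~3.1.4]{takamatsu}, based on~\cite{sterk,lm}, unless the characteristic is $2$ and the Picard number is $22$. We give an argument for Picard number $22$ that works in every characteristic $p>0$. It combines counting over a finite field with crystalline deformation theory in the manner of Ogus~\cite{ogus}.

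Put $N=\Pic Z$, and let $\Gamma\subset\O(N)$ be the stabilizer of the ample cone. By Sterk's argument~\cite{sterk} (see also~\cite[proof of Corollary~3.15]{blvl}), it is enough to show that the image of $\Aut Z$ has finite index in $\Gamma$. The groups $\Pic Z$ and $\Aut Z$ do not change under extension of algebraically closed fields. So we may take $Z$ to be the geometric generic fibre of a polarized family $\mathcal Z\to S$ of K3 surfaces over a smooth $\bar\F_p$-variety, to which all classes of $N$ extend.

For a closed point $s\in S$, the lattice $\Pic\mathcal Z_s$ contains $N$ with finite index. If they differ, then for some prime $\ell$ dividing the discriminant of $N$, a representative of one of the non-zero classes of $N/\ell N$ becomes divisible by $\ell$ on $\mathcal Z_s$. Multiplication by $\ell$ on the relative Picard scheme is of finite type~\cite[Section~9.6]{fga}. So these are finitely many constructible conditions on $s$, none of which holds generically. Fix $s$ with $\Pic\mathcal Z_s=N$. The ample cones of $Z$ and $\mathcal Z_s$ agree, since each is the Weyl chamber containing the polarization.

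Choose a model of $\mathcal Z_s$ over a finite field over which all line bundles are defined, and an ample class $H$. By~\cite{mm}, there is an $n$ such that $nH'$ is very ample for every $H'\in\Gamma H$. The images of the resulting embeddings have a fixed Hilbert polynomial and are defined over a fixed finite field, so they are finite in number. Thus $\Gamma H$ is a finite union of orbits of $\Aut\mathcal Z_s$, and the image of this group has finite index in $\Gamma$. It remains to show that if $\gamma\in\Aut\mathcal Z_s$ acts trivially on $N^\vee/N$, then its action on $N$ is induced by an automorphism of $Z$.

For such $\gamma$, the map $\gamma^*-1$ lies in $\Hom(N^\vee,N)=N\otimes N$. So there are $A_i,B_i\in N$ with
\begin{equation}\label{eq:formula}
\gamma^*x=x+\sum_i\langle x,c_1(A_i)\rangle\,c_1(B_i)
\end{equation}
for all $x\in N$. The same formula holds on $\H^2_{\mathrm{crys}}(\mathcal Z_s/W)$, where $W=W(\bar\F_p)$, because this module is free and rationally spanned by $N$. Choose an arc $\Spec\bar\F_p[[t]]\to S$ centred at $s$ and passing through the generic point of $S$, by sending local parameters to algebraically independent power series. Let $Z_n$ be the induced family over $R_n=\bar\F_p[t]/(t^n)$. Suppose that $\gamma$ has been lifted to an automorphism $\gamma_n$ of $Z_n$; we lift it to $Z_{n+1}$.

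Let $A$ be the $p$-adically completed divided power envelope of $(t^n)$ in $W[t]$. It is a subring of $W[1/p][[t]]$. The module $\H^2_{\mathrm{crys}}(Z_n/A)$ is free, carries a connection, and is compatible with base change. The difference of the two sides of~\eqref{eq:formula}, with $\gamma_n$ in place of $\gamma$, is a horizontal endomorphism that vanishes at $t=0$. It is therefore zero, by uniqueness of solutions of linear differential equations over $W[1/p][[t]]$. Give the square-zero ideal $(t^n)\subset R_{n+1}$ its trivial divided powers. By base change, \eqref{eq:formula} holds for $\gamma_n$ on
\[
\H^2_{\mathrm{crys}}(Z_n/R_{n+1})=\H^2_{\mathrm{dR}}(Z_{n+1}/R_{n+1}).
\]
Each $A_i$ extends to $Z_{n+1}$, so $c_1(A_i)$ lies in $\Fil^1=(\Fil^2)^\perp$. Hence $\gamma_n^*$ preserves the line $\Fil^2$.

This line determines the lift of $Z_n$ to $R_{n+1}$. Indeed, two lifts differ by a class $\eta\in\H^1(\mathcal Z_s,T)\otimes(t^n)$. Their lines differ by the map $\H^0(\Omega^2)\to\H^1(\Omega^1)\otimes(t^n)$ given by cup product with $\eta$, and this vanishes only for $\eta=0$; see~\cite[Section~2]{deligne}. So $\gamma_n$ lifts. By Grothendieck's existence theorem, $\gamma$ lifts to $\bar\F_p[[t]]$, and restricting to the generic fibre completes the proof.
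\end{proof}

We turn to rational surfaces. The curve $D$ below is allowed to be non-reduced.

\begin{proposition}\label{prop:anti}
Suppose that $Z$ is rational and $D\in|-K_Z|$. Assume that every line bundle on $Z$ of degree zero on all components of $D$ has torsion restriction to $D$. Then the group $\Gamma_D$ of automorphisms of $Z$ that restrict to the identity of the scheme $D$ is large. If $Z$ has only finitely many negative curves, then $\Nef(Z)$ is rational polyhedral.
\end{proposition}

A \emph{marking} of $Z$ is a sequence of blow-ups of points $Z=Z_n\to\dots\to Z_0$, where $Z_0$ is $\P^2$ or a Hirzebruch surface $\F_e$ with a chosen ruling. Let $E_j$ be the total transform on $Z$ of the exceptional curve of $Z_j\to Z_{j-1}$. On $\P^2$ let $H$ be a line. On $\F_e$ let $F$ be a fibre, and let $H$ be the sum of $(e+1)F$ and a section of self-intersection $-e$. The classes of $H$, of $F$ if it is defined, and of the $E_j$ form the \emph{basis} of the marking.

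We need a Torelli-type statement. Closely related results are in~\cite{ghk}, when $D$ is a cycle, and in Rains' study~\cite{rains} of blowdown structures on anticanonical surfaces.

\begin{lemma}\label{lem:torelli}
Suppose that two markings end in isomorphic surfaces, and that corresponding elements of their bases have isomorphic restrictions to $D$. Then an element of $\Gamma_D$ takes one marking to the other.
\end{lemma}
\begin{proof}
We use primes for the second marking, and construct isomorphisms $Z_j\to Z_j'$ compatible with the maps from $D$. If $M$ is one of $H$, $F$, $H-F$, $E_j$, then all cohomology of $\OO_Z(-M)$ vanishes. By Serre duality so does that of $\OO_Z(M-D)$, whence
\begin{equation}\label{eq:res}
\H^0(Z,\OO_Z(M))=\H^0(D,\OO_D(M)).
\end{equation}
The system $|H|$ embeds $Z_0$ in a projective space. The image is either the whole space or the scroll cut out by the $2\times2$ minors of the multiplication map $\H^0(F)\otimes\H^0(H-F)\to\H^0(H)$. By~\eqref{eq:res}, the surface $Z_0$, its ruling and the map $D\to Z_0$ are determined by the restrictions of $H$ and $F$ to $D$. This settles $j=0$.

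Suppose that $Z_{j-1}$ and $Z'_{j-1}$ have been identified with a surface $T$, with a common map $\varphi\colon D\to T$. Put $\mathcal M=\OO_D(-E_j)$. By~\eqref{eq:res}, the natural map $\sigma\colon\mathcal M\to\OO_D$ spans $\Hom(\mathcal M,\OO_D)$. So we may identify $\mathcal M$ with $\OO_D(-E_j')$ compatibly with $\sigma$. The zero locus of $\sigma$ is $E_j\cap D$, which is non-empty because $E_j\cdot D=1$, and $\varphi$ maps it to the centre of the blow-up. So both markings blow up the same point of $T$. Let $I$ be its ideal.

The two lifts of $\varphi$ to the blow-up correspond to two surjections $\varphi^*I\to\mathcal M$. Each of these, composed with $\sigma$, is the natural map $\varphi^*I\to\OO_D$. By adjunction they are equal provided that $\varphi_*\sigma$ is injective. Let $\pi\colon Z\to T$ be the map of the first marking. The sheaves $\OO_Z(-D-E_j)\subset\OO_Z(-D)$ are isomorphic to $\omega_Z(-E_j)\subset\omega_Z$. They therefore have the same direct image $J\cong\omega_T$, and no higher direct images. So $\varphi_*\sigma$ is the inclusion $I/J\to\OO_T/J$, as required.
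\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
We first show that $\Gamma_D$ has finitely many orbits on markings. Curves not contained in $D$ have self-intersection at least $-2$, so there are finitely many possibilities for $Z_0$. The push-forward to $Z_0$ of a component $D_i$ of $D$ is part of an anticanonical divisor, so its class has finitely many possible values. The value of $D_i^2$ then bounds the numbers $D_i\cdot E_j$. So the degrees of the basis elements on the $D_i$ take finitely many values. By hypothesis, and since $\Pic Z$ is finitely generated, the same is true of their restrictions to $D$. Lemma~\ref{lem:torelli} now gives the claim.

To each marking attach the cone spanned by the components of $D$, the components of the $E_j$, and a general fibre $F$ if there is one. Its intersection with $\Nef(Z)$ is rational polyhedral, because a non-negative combination of these finitely many curves is nef as soon as it is non-negative on each of them. If $Z$ has finitely many negative curves, there are finitely many such cones. So both assertions follow once we know that these cones cover $\Amp(Z)$.

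For this we argue as in~\cite{ef,li}. Given an ample class $x$, run the minimal model program on $Z$ with scaling of $x$. It ends with a Mori fibre space, and so gives a marking. Let $t_j$ be the largest $t$ for which the push-forward of $x+tK_Z$ to $Z_j$ is nef. Then $0<t_n\le\dots\le t_0$, and
\[
x+t_0K_Z=bF+\sum_{j=1}^n(t_0-t_j)E_j
\]
with $b\ge0$, the term $bF$ being absent if $Z_0=\P^2$. Since $-K_Z\sim D$, the class $x$ lies in the cone of this marking.
\end{proof}

\section{Finiteness results over arbitrary fields}\label{sec:ft}

We use the following facts about a klt surface pair $(X,\Delta)$ over any field. The surface $X$ is $\Q$-factorial and has rational singularities, and only finitely many exceptional divisors over it have discrepancy $\le0$~\cite{kollar,tanakammp}. The klt property passes to Galois covers that are \'etale in codimension one and of degree invertible in the field~\cite[Corollary~2.43]{kollar}. The cone and contraction theorems hold, and the minimal model program can be run~\cite{tanakammp}. If $K_X+\Delta$ is nef, then it is semi-ample~\cite{tanakaab}. We also recall that an extremal ray of $\NE(X)$ that is negative on a curve is spanned by that curve, and that an extremal ray of negative square is spanned by a curve.

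\begin{lemma}\label{lem:crepant}
Let $(X,\Delta)$ be a Calabi--Yau pair.
\begin{enumerate}
\item Any finite set of curves with negative definite intersection matrix is the exceptional set of a birational morphism $\pi\colon X\to X'$ such that $(X',\pi_*\Delta)$ is a Calabi--Yau pair.
\item For such $\pi$, a subgroup of finite index in $\Aut(X',\pi_*\Delta)$ lifts to $\Aut(X,\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sum of the curves. For small $\epsilon>0$, the minimal model program for $K_X+\Delta+\epsilon\Sigma\equiv\epsilon\Sigma$ contracts exactly $\Sigma$, and is crepant for $(X,\Delta)$. This proves~(1). The contracted curves have discrepancy $\le0$ over $(X',\pi_*\Delta)$, so a subgroup of finite index fixes each of their valuations. This subgroup acts on $X$ by birational maps that preserve $\Delta$ and are isomorphisms in codimension one. On a surface, such maps are automorphisms.
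\end{proof}

We next compare $X$ with a variety over $\kbar$. Composita and roots are taken in a fixed algebraic closure of the function field. The case $m=1$ of the following lemma is due to Tanaka~\cite{tanakabc}.

\begin{lemma}\label{lem:roots}
Let $X$ be a normal projective variety with $\H^0(X,\OO_X)=k$ and function field $K$. Suppose that $a\in K^*$ has divisor divisible by $m$. Let $f\colon Y\to X$ be the normalization in $L=\kbar K(a^{1/m})$, so that $Y$ is a projective variety over $\kbar$. Then $K_Y+C\sim f^*K_X$ for an effective Weil divisor $C$. If $m=1$ and $X$ is not geometrically normal, then we can take $C\ne0$.
\end{lemma}
\begin{proof}
For a large finite extension $k_2/k$ containing the $m$th roots of unity, $Y$ is the base change to $\kbar$ of the normalization of $X$ in $k_2K(a^{1/m})$. A separable extension of $k$ does not affect the canonical class. What remains is a tower of extensions $K(\alpha)/K$ of prime degree $\ell$, where $\alpha^\ell\in K$ has divisor divisible by $\ell$. It is enough to treat one such step $f\colon X'\to X$.

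Let $\theta\colon K(\alpha)\to K$ take $\sum_{i<\ell}b_i\alpha^i$ to $b_0$, and let $\OO$ be the local ring of $X$ at a point of codimension one. Rescaling $\alpha$ by an element of $K$, which does not change $\theta$, we may assume that $\alpha^\ell\in\OO^*$. Then $\OO[\alpha]$ is self-dual for the pairing $\theta(xy)$. So the dual of its normalization $\OO'$ is an ideal of $\OO'$, and is the unit ideal only if $\OO[\alpha]=\OO'$. By duality, these ideals define a sheaf isomorphic to $\OO_{X'}(K_{X'}-f^*K_X)$. This proves the first assertion. If $m=1$ and all these ideals are trivial, then by Serre's criterion each step is a base change with no normalization needed, and $X$ is geometrically normal.
\end{proof}

Now let $X$ be a surface and $Y$ as in Lemma~\ref{lem:roots}. Let $h\colon Z\to Y$ be the minimal resolution, and put $g=f\circ h$. Then $g^*\colon N^1(X)\to N^1(Z)$ multiplies the intersection form by a positive constant, and $\Nef(X)$ is the inverse image of $\Nef(Z)$. If $B$ is an effective $\Q$-divisor on $Y$ with $K_Y+B\sim_\Q0$, we define $D$ by
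\begin{equation}\label{eq:D}
K_Z+D=h^*(K_Y+B).
\end{equation}
Since $K_Z$ is $h$-nef, $D$ is effective, and every $h$-exceptional curve that meets $D$ is a component of $D$. In particular, $h^{-1}(\Supp B)\subset\Supp D$.

\begin{proposition}\label{prop:positive}
Let $(X,\Delta)$ be a Calabi--Yau pair, and let $Y$ and $B$ be as above. Suppose that $f^{-1}(\Sigma)\subset\Supp B$ for a finite union of curves $\Sigma\subset X$ that is not negative definite. Then $\Aut(X,\Delta)$ is large.
\end{proposition}
\begin{proof}
There is a non-zero effective divisor of non-negative square supported on $\Sigma$. A multiple of the positive part of its Zariski decomposition is a non-zero effective nef Cartier divisor $P$ supported on $\Sigma$. Put $P_Z=g^*P$, and choose $c$ with $P_Z\le cD$.

Let $\mathcal S$ consist of the components of $D$ and the curves $C\subset Z$ with $P_Z\cdot C\le3c$. On $\mathcal S$, the numbers $P_Z\cdot C$ are bounded and the numbers $C^2$ are bounded below. We claim that every extremal ray of $\NE(Z)$ is spanned by $P_Z$ or by a curve in $\mathcal S$. A ray not spanned by a component of $D$ is non-negative on all these components. If it is positive on $D$, then by the cone theorem it is spanned by a curve $C$ with $D\cdot C=-K_Z\cdot C\le3$, and $C\in\mathcal S$. Otherwise it is orthogonal to $P_Z$. Then it is spanned by $P_Z$, or it has negative square and is spanned by a curve. This proves the claim.

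If $P^2>0$, then $\mathcal S$ contains finitely many numerical classes, by the Hodge index theorem. So $\Nef(X)$ is rational polyhedral and we are done.

Suppose that $P^2=0$. By abundance for $K_X+\Delta$ and $K_X+\Delta+\epsilon P$, a multiple of $P$ defines a fibration $X\to T$ over a regular curve. Let $X_\eta$ be its generic fibre; it is regular, with $\deg K_{X_\eta}\le0$. Let $V\subset P^\perp$ be the span of the vertical curves, which have finitely many numerical classes. Put $\mathcal A=\{x\in N^1(X):x\cdot P=1\}$. We construct a group $\Gamma\subset\Aut(X,\Delta)$, acting over $T$, that acts cocompactly on $\mathcal A/V$.

If $X_\eta$ is not a smooth curve of genus one, then by Lemma~\ref{lem:roots} the normalization of its reduced geometric fibre is $\P^1$. A divisor of degree zero on $X_\eta$ thus becomes principal on a finite cover, and taking norms shows that it is torsion. So $V=P^\perp$, and we take $\Gamma$ trivial.

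If $X_\eta$ is smooth of genus one, then $\Delta$ is vertical. Let $(\tilde X,\tilde\Delta)$ be the minimal resolution with its crepant boundary, and let $\tilde X\to X_{\min}$ be the contraction to the minimal regular model of $X_\eta$ over $T$. The group $\Pic^0X_\eta$ acts on $X_\eta$ by translations, and hence on $X_{\min}$. A subgroup of finite index fixes every vertical curve, and so preserves the image of $\tilde\Delta$. By Lemma~\ref{lem:crepant}, a smaller subgroup $\Gamma$ of finite index acts on $\tilde X$ and fixes every vertical curve. It therefore acts on $(X,\Delta)$. Translation by $M\in\Pic^0X_\eta$ adds $dM$ to divisor classes of degree $d$. So $\Gamma$ acts on $\mathcal A/V$ by translations that span $P^\perp/V$, as required.

A nef class in $\mathcal A$ has bounded degree on the vertical curves. The natural map $N^1(X)/\R P\to (N^1(X)/V)\times V^*$ is injective, by the Hodge index theorem. Hence every nef class in $\mathcal A$ can be moved by $\Gamma$ into a fixed subset of $\mathcal A$ that is bounded modulo $\R P$. So there are rational classes $x_1,\dots,x_r\in\mathcal A$ such that the $\Gamma$-translates of
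\[
\Pi=\Nef(X)\cap\Big(\sum\R_{\ge0}\,x_j+\R P\Big)
\]
cover $\Amp(X)$. By Lemma~\ref{lem:dickson}, this cone is rational polyhedral provided that each $u=g^*x_j$ is bounded below on $\mathcal S$. The curves with $P_Z\cdot C=0$ lie in the fibres of a fibration of $Z$, so have finitely many classes. For the others, $t=(P_Z\cdot C)/(P_Z\cdot u)$ takes finitely many positive values. The class $C-tu$ is orthogonal to $P_Z$, so $(C-tu)^2\le0$. That is, $2t\,(u\cdot C)\ge C^2+t^2u^2$, which gives the bound.
\end{proof}

The next proposition is the main case.

\begin{proposition}\label{prop:main}
Let $X$ be a klt surface with $K_X\equiv0$ over a finitely generated field $k=\H^0(X,\OO_X)$. Then $\Aut X$ is large.
\end{proposition}
\begin{proof}
By abundance, $mK_X=\divi(a)$ for some $m>0$ and $a\in K=k(X)$. Form $L$, $Y$, $C$ and $Z$ as above. Then $f^*K_X=\divi(a^{1/m})$, so $K_Y+C\sim0$. The extension $L/K$ is normal. The group $\Aut(L/K)$ acts semilinearly on $Y$, and transitively on the fibres of $f$. The divisor $C$ has finitely many conjugates, all linearly equivalent to $-K_Y$. Their union is $f^{-1}(\Sigma)$, where $\Sigma=f(\Supp C)$. If $\Sigma$ is not negative definite, we apply Proposition~\ref{prop:positive} with $B$ the average of these conjugates.

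So assume that $\Sigma$ is negative definite or empty, and let $X\to X'$ be its contraction. Let $L^s$ be the separable closure of $K$ in $L$. It is $k^sK(a^{1/m'})$, where $m'$ is the largest divisor of $m$ invertible in $k$. The normalizations $X^s$ and $X'^s$ of $X$ and $X'$ in $L^s$ are therefore klt surfaces over $k^s$. Let $Y'$ be the normalization of $X'$ in $L$. The maps $Y\to X^s$ and $Y'\to X'^s$ are homeomorphisms, so $Y$ and $Y'$ are $\Q$-factorial. Since $f^{-1}(\Sigma)$ is contracted in $Y'$, it is negative definite. Hence $C$ equals all its conjugates, and $f^{-1}(\Sigma)=\Supp C$.

Define $D\in|-K_Z|$ by~\eqref{eq:D} with $B=C$. The morphism $Z\to Y'$ contracts $D$. Any other curve that it contracts is $h$-exceptional, and so is disjoint from $D$.

\smallskip
\emph{Step 1: a large group on $Z$.} If $D=0$, put $\Gamma_Z=\Aut Z$, which is large by Proposition~\ref{prop:trivial}.

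Suppose that $D\ne0$. The valuation of a component $D_i$ of $D$ restricts on $L^s$ to that of an exceptional curve $E$ on some resolution of $X'^s$. Since $X'^s$ has rational singularities, $\H^1(E,\OO_E)=0$. Hence $(E_{\kbar})_{\mathrm{red}}\cong\P^1$. The function field of $D_i$ is purely inseparable over that of this line, so $D_i$ is rational. This has two consequences. First, $Z$ is rational: it is birationally ruled, and some component of $D$ dominates the base of any ruling. Second, the scheme $D$ has a singular point $z$, since a smooth anticanonical divisor consists of curves of genus one.

Let $M$ be a divisor on $Z$ of degree zero on all components of $D$. After multiplying $M$ by a positive integer and adding exceptional curves disjoint from $D$, we may assume that it is orthogonal to all curves contracted in $Y'$. As $Y'$ is $\Q$-factorial, a multiple of $M$ is then the pull-back of a Cartier divisor on $Y'$, and is trivial near $D$. So Proposition~\ref{prop:anti} applies, and $\Gamma_Z=\Gamma_D$ is large. This group fixes $z$ and acts trivially on $T_zD=T_zZ$.

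\smallskip
\emph{Step 2: the identity component.} We show that we may assume $A=(\Aut^0Z)_{\mathrm{red}}$ to be an abelian variety, possibly trivial. If it is not, then it contains $\G_a$ or $\G_m$. In that case $Z$ is birationally ruled, so $D\ne0$. By Rosenlicht's theorem there is a non-constant rational function invariant under this subgroup. Every negative curve is invariant, so is either fixed pointwise or contained in a member of the corresponding pencil. There are only finitely many negative curves of either kind. By Proposition~\ref{prop:anti}, the cone $\Nef(Z)$ is rational polyhedral. Then so is $\Nef(X)$, and we are done.

\smallskip
\emph{Step 3: inseparable descent.} By Lemma~\ref{lem:face} and Theorem~\ref{thm:loo}, some finitely generated subgroup $\Gamma\subset\Gamma_Z$ acts on $Y$ and is large there. It preserves $C=h_*D$. Choose a large finite normal extension $k_2/k$, containing the $m$th roots of unity, such that the normalization $Y_2$ of $X$ in $L_2=k_2K(a^{1/m})$ is a model of $Y$. We may assume that $Z$, $C$, $A$, the group $\Gamma$, generators of $\Num Y$, and the point $z$ if $D\neq 0$, are defined over $k_2$.

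Let $K_1$ be the separable closure of $K$ in $L_2$, and let $X_1$ be the normalization of $X$ in $K_1$. The cover $X_1\to X$ is \'etale in codimension one, so $K_{X_1}$ pulls back to a principal divisor on $Y_2$. In positive characteristic, apply Proposition~\ref{prop:descent} to $Y_2\to X_1$ over the field $\H^0(X_1,\OO_{X_1})$, using~(a) if $D=0$ and~(b) otherwise. We obtain a subgroup $\Gamma_1\subset\Gamma$ of finite index that acts on $X_1$. In characteristic zero $Y_2=X_1$, and we take $\Gamma_1=\Gamma$. Pull-back identifies $N^1(X_1)$ with $N^1(Y)$, preserving rational classes and the nef cone. So $\Gamma_1$ is large on $X_1$.

\smallskip
\emph{Step 4: Galois descent.} Put $G=\Gal(K_1/K)=\Aut(L_2/K)$, and let $\Lambda$ be the group of $k$-automorphisms of $L_2$ generated by $G$ and $\Gamma_1$. It acts faithfully on $X_1$, on $Y_2$ and on the minimal resolution of $Y_2$. Let $\Lambda_0$ be the kernel of its action on $N^1(X_1)$. A subgroup of finite index in $\Lambda_0$ is $k_2$-linear and fixes every $h$-exceptional curve, so acts trivially on $N^1(Z)$. The automorphisms of $Z$ fixing an ample numerical class form a group scheme of finite type. Hence a subgroup of finite index in $\Lambda_0$ lies in $A(k_2)$, which is finitely generated by the Mordell--Weil--N\'eron theorem~\cite{ln}. Lemma~\ref{lem:galois} now shows that $\Aut X$ is large.
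\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We must show that $\Aut(X,\Delta)$ is large. The minimal resolution, with its crepant boundary, is a Calabi--Yau pair. So by Lemma~\ref{lem:face} we may assume that $X$ is regular. Choose a finitely generated subfield of $k$ over which $X$, the components of $\Delta$, a log resolution and generators of $\Num X$ are defined. Regularity descends along faithfully flat maps, so the model over this subfield is a regular Calabi--Yau pair. It has the same space $N^1$ and the same nef cone, and its automorphisms give automorphisms of $(X,\Delta)$. Thus we may assume that $k$ is finitely generated, and also that $k=\H^0(X,\OO_X)$.

If $\Supp\Delta$ is not negative definite, apply Lemma~\ref{lem:roots} with $m=1$ and then Proposition~\ref{prop:positive} with $B=C+f^*\Delta$. Otherwise write $\Delta=\sum\delta_iE_i$ with $\delta_i>0$, and let $\pi\colon X\to X'$ contract the $E_i$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:crepant}, there is a large subgroup $\Gamma\subset\Aut X'$ that lifts to $\Aut(X,\Delta)$. Let $\Pi'$ be a cone for it. Since $\pi_*$ takes ample classes to ample classes, the $\Gamma$-translates of
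\[
\Pi=\Nef(X)\cap\Big(\pi^*\Pi'+\sum\R E_i\Big)
\]
cover $\Amp(X)$. It remains to show that $\Pi$ is rational polyhedral.

An extremal ray of $\NE(X)$ orthogonal to all the $E_i$ imposes no condition on $\pi^*\Pi'+\sum\R E_i$. Every other extremal ray is spanned by some $E_i$, or is $K_X$-negative and spanned by a curve $C$ outside $\Supp\Delta$. If $\dim N^1(X)\le2$, there are at most two such rays and we are done. Otherwise each such $C$ is negative, by the contraction theorem. All degrees of line bundles on $C$ are divisible by $d_C=\dim_k\H^0(C,\OO_C)$, and
\begin{equation}\label{eq:adj}
K_X\cdot C+C^2=-2\chi(\OO_C)\ge-2d_C.
\end{equation}
So $\Delta\cdot C=-K_X\cdot C=d_C$. The integral linear forms $x\mapsto(x\cdot C)/d_C$ are thus non-negative on $\pi^*\Pi'$, and lie between $0$ and $1/\delta_i$ on $E_i$. Lemma~\ref{lem:dickson} completes the proof.
\end{proof}

The usual consequences follow as in~\cite{sterk}.

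\begin{corollary}\label{cor:orbits}
Let $(X,\Delta)$ be a Calabi--Yau pair over any field. The image of $\Aut(X,\Delta)$ in $\O(\Num X)$ is finitely presented. This group has finitely many orbits on negative curves, on nef classes in $\Num X$ of any given positive square, and on primitive nef classes of square zero.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:loo}. Let $\Pi$ be a rational polyhedral fundamental domain, and let $y_1,\dots,y_r$ be non-zero generators of the monoid $\Pi\cap\Num X$. If $x=\sum a_iy_i$ has $x^2>0$, then $x\cdot y_i\ge1$ for all $i$, so $\sum a_i\le x^2$. If $x^2=0$, then $x$ lies on an extremal ray of $\Pi$. Finally, let $C$ be a negative curve and $H$ an ample divisor. The nef class
\begin{equation}\label{eq:wall}
H-\frac{H\cdot C}{C^2}\,C
\end{equation}
is orthogonal to $C$ and to no other curve. Some automorphism $\gamma$ moves it into the relative interior of a face of $\Pi$, and that face determines $\gamma C$.
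\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Part~(3) is a case of Theorem~\ref{thm:pairs}.

For a negative curve $C$, equation~\eqref{eq:adj} gives $C^2=-2d_C$, because $d_C$ divides $\chi(\OO_C)$. So the reflection $x\mapsto x+(x\cdot C)C/d_C$ preserves $\Num X$. In particular $R_X$ is discrete, and its mirrors are locally finite in $\pos_X$. The cone $\Nef(X)\cap\pos_X$ is cut out in $\pos_X$ by the negative curves, and by~\eqref{eq:wall} each of them gives a wall. If the mirrors of two distinct negative curves $C,C'$ meet in $\pos_X$, then the dihedral angle $\vartheta$ is at most $\pi/2$, and
\[
4\cos^2\vartheta=\frac{C\cdot C'}{d_C}\cdot\frac{C\cdot C'}{d_{C'}}
\]
is an integer. So $\vartheta$ is $\pi/2$, $\pi/3$, $\pi/4$ or $\pi/6$. Thus $\Nef(X)\cap\pos_X$ is the cone over a Coxeter polyhedron, and is a fundamental domain for the group generated by the reflections in its walls~\cite{vinberg}. This proves~(1).

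Let $H\in\Num X$ be ample. By~(1) and Corollary~\ref{cor:orbits}, the integral classes in $\pos_X$ of square $H^2$ form finitely many orbits under $\Aut X\ltimes R_X$. Hence the $\O(\Num X)$-orbit of $H$ is a finite union of such orbits and their negatives. As $H$ has finite stabilizer, the image has finite index. By~(1), the kernel consists of the numerically trivial automorphisms. These are the $k$-points of a group scheme of finite type, which for a smooth K3 surface is \'etale because $\H^0(X,T_X)=0$. This proves~(2).
\end{proof}

\section{Examples}\label{sec:eg}

We describe three kinds of regular K3 surface that are not smooth. Let $k_0$ be an algebraically closed field of characteristic $2$.

\subsection{A geometrically non-reduced surface}
Let $S$ be a rational elliptic surface over $k_0$ with infinitely many sections, and let $u,v$ be a basis of $\H^0(S,\omega_S^{-1})$. Over $k=k_0(s,t)$, let $X$ be the double cover
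\[
w^2=su^2+tv^2
\]
of $S_k$, inside the total space of $\omega_S^{-1}$. The derivatives with respect to $s$ and $t$ have no common zero, so $X$ is regular. The direct image of $\OO_X$ is $\OO_S\oplus\omega_S$, and $\omega_X$ is trivial. Thus $X$ is a regular K3 surface, although $X_{\kbar}$ is nowhere reduced. It has the same nef cone as $S$, and so has infinitely many negative curves. By Corollary~\ref{cor:orbits}, they form finitely many orbits.

\subsection{Twisted covers of Enriques surfaces}
Let $S$ be an Enriques surface over $k_0$ whose canonical cover $W\to S$ is a torsor under $\mu_2$ or $\alpha_2$. Then $W$ is integral, $\omega_W\cong\OO_W$ and $\H^1(W,\OO_W)=0$~\cite{bm}. It is singular, since a smooth K3 surface has no non-zero vector fields. Over $k=k_0(t)$, let $X$ be the twist of $W$ by the torsor $\Spec k(\sqrt t)$. If $W$ is given locally by $w^2=\varphi$, then $X$ is given by $w^2=t\varphi$, with $\varphi$ a unit, or by $w^2=\varphi+t$. Differentiating with respect to $t$ shows that $X$ is a regular K3 surface.

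The surface $X$ has the same nef cone as $S$. If $S$ has no negative curves, then Theorem~\ref{thm:regular} shows that the image of $\Aut X$ has finite index in the orthogonal group of a lattice of signature $(1,9)$. Schr\"oer~\cite{schroeer} gives examples in which $W$ is a normal rational surface with an elliptic singularity. For these, $X_{\kbar}$ is normal but not klt, and the proof of Proposition~\ref{prop:main} passes through the case $D\ne0$.

\subsection{An infinite kernel}
Let $k$ be the separable closure of $k_0(s,t)$, and let $X\subset\P^3_k$ be the quartic
\[
x^4+sy^4+tz^4+xw^3=0.
\]
The derivatives with respect to $x$, $s$ and $t$ are $w^3$, $y^4$ and $z^4$. They have no common zero on $X$, so $X$ is a regular K3 surface. Whenever $a^4+a=sb^4+tc^4$, the map
\[
(x:y:z:w)\mapsto(x+aw:y+bw:z+cw:w)
\]
preserves the equation. For all $b,c\in k$ there is a solution $a\in k$, so infinitely many automorphisms fix the hyperplane class. The kernel of $\Aut X\to\O(\Num X)$ is therefore infinite, and smoothness cannot be dropped from the last assertion of Theorem~\ref{thm:regular}(2).

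Taking $(a,b,c)=(0,t^{1/4},s^{1/4})$ gives an automorphism of $X_{\kbar}$ that is not defined over $k$. So the equality $\Aut X=\Aut X_{\kbar}$, which holds for smooth K3 surfaces over separably closed fields~\cite[Lemma~3.1]{blvl}, fails for regular ones.

\end{document}
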